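\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\meq}{\equiv_{\Lambda}}
\newcommand{\bis}{\leftrightarroweq_{\Lambda}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\pb}{pb}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\thy}{th}

\title[Exact Hennessy--Milner theorems]{Coalgebraic Geometric Logic:\\
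Exact Hennessy--Milner Theorems and Final Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezhanishvili, de Groot and Venema proved that $\Lambda$-bisimilarity, geometric
modal equivalence and behavioural equivalence agree for coalgebras over
topological, sober and compact sober spaces, when the functor preserves sobriety
and the signature is monotone extendable, Scott-continuous and characteristic.
We replace their hypotheses by weaker ones, which are necessary and sufficient
for functors that send embeddings to injections. We also settle the compact
Hausdorff case, which they left open: for a monotone characteristic signature,
the three relations agree if and only if there are no proposition letters or the
functor is essentially constant. Lastly, we answer their question about final
models over compact sober and compact Hausdorff spaces.
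\end{abstract}

\maketitle

\section{Introduction}

Geometric formulas are built with finite conjunctions and arbitrary
disjunctions, and they denote open sets. Bezhanishvili, de Groot and
Venema~\cite{BGV} added modalities to this language by coalgebraic means. Their
models are coalgebras for an endofunctor $\T$ on a full subcategory of
$\cat{Top}$, with an open valuation of a set $\Phi$ of proposition letters. The
modalities come from a set $\Lambda$ of open predicate liftings.

States of such models can be compared by $\Lambda$-bisimilarity, by modal
equivalence and by behavioural equivalence. The main theorem
of~\cite{BGV}, Theorem~8.10, says that these three relations agree if
\begin{enumerate}
\item $\T$ is a sobriety-preserving endofunctor on $\cat{Top}$, or an
endofunctor on the category $\cat{Sob}$ of sober spaces or $\cat{KSob}$ of
compact sober spaces; and
\item $\Lambda$ is monotone extendable, Scott-continuous and characteristic.
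\end{enumerate}
The two running examples of that paper, the Vietoris functor and the monotone
neighbourhood functor, act on the category $\cat{KHaus}$ of compact Hausdorff
spaces, which the theorem does not cover. Its authors ask whether modal and
behavioural equivalence agree there~\cite[Section~9]{BGV}, and whether final
models exist over $\cat{KSob}$ and $\cat{KHaus}$~\cite[Remark~7.16]{BGV}.

Several lines of work are close to ours. Separating sets of predicate liftings
go back to Pattinson~\cite{Pat} and Schr\"oder~\cite{Sch}. Klin~\cite{Kli} and
Jacobs and Sokolova~\cite{JS} prove expressivity in the setting of dual
adjunctions by factorising the theory map. Section~\ref{sec:beh} varies their
idea by using a reflection, so that we need neither a dual adjunction nor a
set-sized algebra of formulas. Bisimulations defined from modalities are studied
in~\cite{HKP,GS,BH,GHK}. Our condition on $\T$ is a topological form of
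\emph{monotonicity on difunctional relations}. For set functors this notion is
due to Goncharov, Hofmann, Nora, Schr\"oder and Wild, who characterise it by a
pullback condition~\cite{GHNSWa} and derive from it a sound and complete notion
of bisimulation~\cite{GHNSWb}. Final coalgebras for Vietoris polynomial functors
and related functors are constructed in~\cite{HNN,AMM}. For final models we
adapt arguments of Worrell~\cite{Wor} and Goldblatt~\cite{Gol}.

Our goal is to find the exact scope of the theorem above and to answer both
questions. We obtain the following results.
\begin{itemize}
\item Section~\ref{sec:beh} shows that a characteristic signature is enough for
modal and behavioural equivalence to agree in the setting of~(1). Neither
Scott-continuity nor monotonicity is needed. On $\cat{Top}$, here and below,
preservation of $T_0$-spaces may replace preservation of sobriety.
\item Section~\ref{sec:bis} contains the main result, Theorem~\ref{thm:main}. If
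$\T$ sends embeddings to injections, then the three relations agree for every
$\Phi$ \emph{if and only if} $\Lambda$ is separating and $\T$ is difunctionally
monotone. This strictly generalises \cite[Theorem~8.10]{BGV}.
\item Section~\ref{sec:khaus} treats $\cat{KHaus}$. For a monotone
characteristic signature the three relations always agree when $\Phi=\emptyset$.
With even one letter, modal and behavioural equivalence differ for \emph{every}
functor that is not essentially constant.
\item Section~\ref{sec:final} constructs final models. For a Scott-continuous
characteristic signature there is always one over $\cat{KSob}$. Over
$\cat{KHaus}$ there is one precisely when $\Phi=\emptyset$ or $\T1=\emptyset$.
\end{itemize}
Some remaining problems are collected at the end.

\section{Preliminaries}

We work in ZFC. Maps between spaces are continuous unless we say otherwise.

\subsection{Spaces and bases}

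Write $\Omega X$ for the set of opens of $X$, $1=\{*\}$ for the one-point space,
and $\cat{Top}_0$ for the category of $T_0$-spaces. The Sierpi\'nski space
$\Sier$ is $\{0,1\}$ with $\{1\}$ as its only nontrivial open set. Maps
$X\to\Sier^I$ correspond to $I$-indexed families of opens of $X$.

To treat all categories together, we consider a category $\cat C$ of state
spaces along with a full subcategory $\cat R$ that the functor is to preserve.

\begin{defi}
A \emph{Sierpi\'nski base} is one of the following pairs $(\cat C,\cat R)$:
\[
(\cat{Top},\cat{Top}_0),\quad(\cat{Top},\cat{Sob}),\quad
(\cat{Top}_0,\cat{Top}_0),\quad(\cat{Sob},\cat{Sob}),\quad
(\cat{KSob},\cat{KSob}).
\]
A \emph{base} is a Sierpi\'nski base or the pair $(\cat{KHaus},\cat{KHaus})$.
\end{defi}

\begin{fact}\label{fact:base}
Let $(\cat C,\cat R)$ be a base.
\begin{enumerate}
\item Both categories are closed under finite sums and finite products. All
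spaces in $\cat R$ are $T_0$.
\item If $W$ is a continuous image of a space in $\cat C$, there is a map
$\eta:W\to rW$ with $rW\in\cat R$ through which every map from $W$ to a space in
$\cat R$ factors uniquely. If $\cat R\neq\cat{KSob}$, this holds for every space
$W$.
\item If the base is Sierpi\'nski, then $\cat R$ contains every power $\Sier^I$.
Hence, in \textup{(2)}, each open of $W$ is the preimage under $\eta$ of an open
of $rW$.
\item $\cat R$ is closed under codirected limits computed in $\cat{Top}$.
\end{enumerate}
\end{fact}

In (2), $rW$ is the $T_0$-quotient, the sobrification or the Stone--\v Cech
reflection. For $\cat{KSob}$, note that $W$ is compact and that its
sobrification has the same frame of opens. Item~(4) is standard except for
$\cat{KSob}$. There it follows from the theorem that a codirected limit of
compact sober spaces along continuous maps is
compact~\cite[Chapter~0, Theorem~2.2.20]{FK}; see also~\cite[Fact~3.1]{Gou}.

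\begin{asm}\label{asm}
Throughout, $(\cat C,\cat R)$ is a base and $\T:\cat C\to\cat C$ is a functor
that maps $\cat R$ into $\cat R$.
\end{asm}

\subsection{Coalgebraic geometric logic}

We follow~\cite[Section~3]{BGV}. An $n$-ary \emph{open predicate lifting} is a
family of functions $\lambda_X:(\Omega X)^n\to\Omega\T X$, for $X\in\cat C$,
such that
\begin{equation}\label{eq:nat}
\T f(t)\in\lambda_Y(\vec c\,)\quad\text{iff}\quad t\in\lambda_X(f^{-1}\vec c\,)
\end{equation}
for all $f:X\to Y$, $t\in\T X$ and $\vec c\in(\Omega Y)^n$. Operations on tuples
are componentwise. We fix a set $\Lambda$ of such liftings, the
\emph{signature}. It is called
\begin{itemize}
\item \emph{monotone} if each $\lambda_X$ preserves inclusions in each argument;
\item \emph{monotone extendable} if each $\lambda$ extends to a monotone family
of operations from arbitrary subsets of $X$ to subsets of $\T X$ which still
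satisfies~\eqref{eq:nat};
\item \emph{characteristic} if for $Z\in\cat R$ the sets $\lambda_Z(\vec c\,)$
form a subbase of $\T Z$;
\item \emph{separating} if for $Z\in\cat R$ any two elements of $\T Z$ that
belong to the same sets $\lambda_Z(\vec c\,)$ are equal.
\end{itemize}
In~\cite{BGV} the subbase condition is imposed on all of $\cat C$; we only need
it on $\cat R$.

\begin{lem}\label{lem:emb}
A characteristic signature is separating. If $m$ is an embedding in $\cat R$,
then $\T m$ is injective when $\Lambda$ is separating, and an embedding when
$\Lambda$ is characteristic.
\end{lem}
\begin{proof}
The first claim holds because $\T Z$ is $T_0$ for $Z\in\cat R$. If $m:Z\to Z'$
is an embedding, every tuple of opens of $Z$ has the form $m^{-1}\vec c$. So
by~\eqref{eq:nat} every set $\lambda_Z(\vec a)$ is the preimage under $\T m$ of
an open set. The other two claims follow.
\end{proof}

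Given a set $\Phi$ of letters, formulas are generated by
\[
\phi::=\top\mid p\mid\phi\wedge\phi\mid\textstyle\bigvee_{i\in I}\phi_i\mid
\heartsuit^\lambda(\phi_1,\dots,\phi_n),
\]
where $p\in\Phi$, $I$ is a set and $\lambda\in\Lambda$ is $n$-ary. Put
$\bot=\bigvee\emptyset$. A \emph{model} $\mf X=(X,\gamma,V)$ consists of
$X\in\cat C$, a map $\gamma:X\to\T X$ and a function $V:\Phi\to\Omega X$. Truth
sets are given by $\sem p=V(p)$, by intersections and unions for the
propositional connectives, and by
\[
\sem{\heartsuit^\lambda(\phi_1,\dots,\phi_n)}
=\gamma^{-1}\lambda_X(\sem{\phi_1},\dots,\sem{\phi_n}).
\]
We write $x\Vdash\phi$ for $x\in\sem\phi$. A \emph{morphism}
$\mf X\to\mf X'$ is a map $f:X\to X'$ with $\gamma'f=\T f\circ\gamma$ and
$V(p)=f^{-1}V'(p)$ for all $p$. This gives a category $\cat{Mod}(\T)$.

Two models have a \emph{sum}. It is carried by $X+X'$, with structure map
$[\T\iota\circ\gamma,\T\iota'\circ\gamma']$ and valuation $V(p)+V'(p)$. The
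injections $\iota,\iota'$ are morphisms.

\subsection{Three notions of equivalence}

Let $x$ and $x'$ be states of $\mf X$ and $\mf X'$. They are \emph{modally
equivalent}, $x\meq x'$, if no formula distinguishes them. They are
\emph{behaviourally equivalent}, $x\simeq x'$, if $f(x)=f'(x')$ for some
morphisms $f,f'$ into a common model.

Given $B\subseteq X\times X'$, a pair $(a,a')\in\Omega X\times\Omega X'$ is
\emph{$B$-coherent} if $y\in a\Leftrightarrow y'\in a'$ for all $(y,y')\in B$.
The relation $B$ is a \emph{$\Lambda$-bisimulation} if for all $(y,y')\in B$ the
states $y,y'$ satisfy the same letters, and
\[
\gamma(y)\in\lambda_X(\vec a)\quad\text{iff}\quad
\gamma'(y')\in\lambda_{X'}(\vec a\,')
\]
whenever $\lambda\in\Lambda$ and all pairs $(a_i,a_i')$ are $B$-coherent. We
write $x\bis x'$ if some $\Lambda$-bisimulation contains $(x,x')$.

\begin{fact}[{\cite[Propositions 3.7, 8.4, 3.15 and 8.7]{BGV}}]\label{fact:bgv}
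\leavevmode
\begin{enumerate}
\item If $f$ is a morphism, then $x\meq f(x)$. Hence
${\simeq}\subseteq{\meq}$.
\item ${\bis}\subseteq{\meq}$.
\item Over $\cat{KHaus}$, a monotone signature is monotone extendable and
satisfies ${\simeq}\subseteq{\bis}$.
\end{enumerate}
\end{fact}

\section{Modal and behavioural equivalence}\label{sec:beh}

To witness behavioural equivalence we first pass to a continuous image of the
state space, which may lie outside $\cat C$. We then reflect that image into
$\cat R$.

\begin{lem}\label{lem:collapse}
Suppose that the base is Sierpi\'nski or that $\Phi=\emptyset$. Let
$(X,\gamma,V)$ be a model, let $q:X\to W$ be a continuous surjection, and put
$e=\eta q:X\to rW$. Assume that
\begin{enumerate}
\item each $V(p)$ is the preimage under $q$ of an open set; and
\item $\T e\circ\gamma=\delta q$ for some continuous $\delta:W\to\T rW$.
\end{enumerate}
Then $rW$ carries a model for which $e$ is a morphism.
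\end{lem}
\begin{proof}
Since $\T rW\in\cat R$, we have $\delta=\nu\eta$ for some $\nu:rW\to\T rW$. Then
$\nu e=\T e\circ\gamma$. By (1) and Fact~\ref{fact:base}(3), for each letter $p$
we can choose an open $V'(p)$ of $rW$ with $e^{-1}V'(p)=V(p)$.
\end{proof}

\begin{thm}\label{thm:char}
Let $\Lambda$ be characteristic. If the base is Sierpi\'nski or
$\Phi=\emptyset$, then ${\meq}={\simeq}$.
\end{thm}
\begin{proof}
Let $x\meq x'$. Passing to a sum, we may assume that both are states of one
model $(X,\gamma,V)$. The truth sets of formulas form a topology on the
underlying set, coarser than the given one. Call the resulting space $W$, let
$q:X\to W$ be the identity function, and put $e=\eta q$. Condition~(1) of
Lemma~\ref{lem:collapse} is clear.

Given opens $\vec c$ of $rW$, choose formulas $\phi_i$ with
$e^{-1}c_i=\sem{\phi_i}$. By~\eqref{eq:nat},
\[
(\T e\circ\gamma)^{-1}\lambda_{rW}(\vec c\,)
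=\gamma^{-1}\lambda_X(e^{-1}\vec c\,)=\sem{\heartsuit^\lambda(\vec\phi)},
\]
which is open in $W$. As $\Lambda$ is characteristic, $\T e\circ\gamma$ is
continuous on $W$. This is condition~(2), so $e$ is a morphism. The points $x$
and $x'$ have the same neighbourhoods in $W$, and $rW$ is $T_0$. Therefore
$e(x)=e(x')$. The reverse inclusion is Fact~\ref{fact:bgv}(1).
\end{proof}

This removes Scott-continuity from \cite[Theorems~7.15 and~8.9]{BGV}. The first
of those is proved by means of a final model, which need not exist in the
present generality.

\begin{exa}\label{exa:upper}
Take the base $(\cat{Top},\cat{Top}_0)$. Let $\T X$ consist of the saturated
subsets of $X$, that is, the intersections of open sets. Topologise it by the
sets $\Box a=\{A\mid A\subseteq a\}$, and let $\T f(A)$ be the saturation of
$f[A]$. Each $\T X$ is $T_0$ and $\{\Box\}$ is characteristic, so
Theorem~\ref{thm:char} applies.

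Every ordinal, with the discrete topology and
$\gamma(\beta)=\{\delta\mid\delta<\beta\}$, is a coalgebra. By induction,
$\phi_\beta=\Box\bigvee_{\delta<\beta}\phi_\delta$ holds exactly at the states
$\leq\beta$. So there is a proper class of pairwise inequivalent states, and no
final model exists.
\end{exa}

\section{Bisimulations}\label{sec:bis}

We now determine when $\Lambda$-bisimilarity agrees with the other two
relations. In this section the base is Sierpi\'nski.

\subsection{Difunctionally monotone functors}

For $f:X\to Z$ and $g:Y\to Z$ write $\pb(f,g)=\{(x,y)\mid f(x)=g(y)\}$. The next
definition adapts the one given for set functors in~\cite[Section~3]{GHNSWa}.

\begin{defi}
The functor $\T$ is \emph{difunctionally monotone} if
\[
\pb(f,g)\subseteq\pb(h,k)\quad\text{implies}\quad
\pb(\T f,\T g)\subseteq\pb(\T h,\T k)
\]
for all maps $X\xrightarrow{f}Z\xleftarrow{g}Y$ and
$X\xrightarrow{h}Z'\xleftarrow{k}Y$ with $X,Y\in\cat C$ and $Z,Z'\in\cat R$.
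\end{defi}

Such a functor preserves injective maps $m$ in $\cat R$, because
$\pb(m,m)=\pb(\id,\id)$. The following lemma uses the direct-image argument of
\cite[Proposition~8.7]{BGV}.

\begin{lem}\label{lem:ext}
If $\T$ has a separating, monotone extendable signature, then $\T$ is
difunctionally monotone.
\end{lem}
\begin{proof}
Suppose $\pb(f,g)\subseteq\pb(h,k)$ and $\T f(t)=\T g(s)$. Let $\lambda$ be in
the signature, with monotone extension $\mu$, and suppose
$\T h(t)\in\lambda_{Z'}(\vec c\,)$. Put $A_i=f[h^{-1}c_i]$. Then
$h^{-1}c_i\subseteq f^{-1}A_i$ and $g^{-1}A_i\subseteq k^{-1}c_i$. The first
inclusion gives $t\in\mu_X(f^{-1}\vec A)$, so $\T g(s)=\T f(t)\in\mu_Z(\vec A)$.
The second gives $s\in\mu_Y(g^{-1}\vec A)\subseteq\lambda_Y(k^{-1}\vec c\,)$,
that is, $\T k(s)\in\lambda_{Z'}(\vec c\,)$. By symmetry and separation,
$\T h(t)=\T k(s)$.
\end{proof}

\subsection{Sufficiency}

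\begin{prop}\label{prop:me-bis}
If $\Lambda$ is separating and $\T$ is difunctionally monotone, then $\meq$ is a
$\Lambda$-bisimulation between any two models $\mf X$ and $\mf X'$.
\end{prop}
\begin{proof}
Choose a set $I$ of formulas that represents all pairs
$(\sem\phi^{\mf X},\sem\phi^{\mf X'})$. Let $f:X\to\Sier^I$ and
$f':X'\to\Sier^I$ record the truth values of these formulas. Then $\pb(f,f')$ is
the relation $\meq$. Every open $c$ of $\Sier^I$ is a union of finite
intersections of coordinate opens. Hence there is one formula $\psi_c$ with both
$f^{-1}c=\sem{\psi_c}^{\mf X}$ and $f'^{-1}c=\sem{\psi_c}^{\mf X'}$.

Let $x\meq x'$. These states satisfy the same letters. By~\eqref{eq:nat},
\[
\T f(\gamma x)\in\lambda_{\Sier^I}(\vec c\,)\quad\text{iff}\quad
x\Vdash\heartsuit^\lambda(\psi_{c_1},\dots,\psi_{c_n}),
\]
and likewise for $x'$. Separation gives $\T f(\gamma x)=\T f'(\gamma'x')$.

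Now let $(a_1,a_1'),\dots,(a_n,a_n')$ be $\meq$-coherent. Let $h:X\to\Sier^n$
and $h':X'\to\Sier^n$ correspond to $\vec a$ and $\vec a\,'$. Coherence says
that $\pb(f,f')\subseteq\pb(h,h')$, so $\T h(\gamma x)=\T h'(\gamma'x')$.
Applying~\eqref{eq:nat} to the $n$ coordinate opens of $\Sier^n$, we get
$\gamma x\in\lambda_X(\vec a)$ iff $\gamma'x'\in\lambda_{X'}(\vec a\,')$.
\end{proof}

A separating signature need not determine the topology of $\T Z$, so the proof
of Theorem~\ref{thm:char} is not available. We use the quotient topology
instead.

\begin{prop}\label{prop:bis-be}
Let $\Lambda$ be separating. If an equivalence relation $E$ on a model
$(X,\gamma,V)$ is a $\Lambda$-bisimulation, then $E\subseteq{\simeq}$.
\end{prop}
\begin{proof}
Let $q:X\to W=X/E$ be the topological quotient and put $e=\eta q$. Each $V(p)$
is an open union of $E$-classes, which gives condition~(1) of
Lemma~\ref{lem:collapse}. For every open $c$ of $rW$, the pair
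$(e^{-1}c,e^{-1}c)$ is $E$-coherent. So if $xEx'$, then $\T e(\gamma x)$ and
$\T e(\gamma x')$ belong to the same sets $\lambda_{rW}(\vec c\,)$ and are
therefore equal. Thus the continuous map $\T e\circ\gamma$ is constant on
$E$-classes, and it factors continuously through $q$. By
Lemma~\ref{lem:collapse}, $e$ is a morphism. It identifies $E$-related states.
\end{proof}

\subsection{Necessity}

We use the following test models. Let $Z\in\cat R$ and take
$\Phi=\{p_c\mid c\in\Omega Z\}$. For a map $f:X\to Z$ in $\cat C$ and
$t\in\T X$, let $\mf M(f,t)$ be the model on $X+1$ with $V(p_c)=f^{-1}c$ whose
structure map is constant with value $\T\iota(t)$. Here $\iota:X\to X+1$ is the
injection, and the extra state $*$ satisfies no letter.

\begin{prop}\label{prop:nec-sep}
Suppose that $\T$ sends embeddings in $\cat R$ to injections, and that
${\meq}\subseteq{\simeq}$ for every $\Phi$. Then $\Lambda$ is separating.
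\end{prop}
\begin{proof}
Let $Z\in\cat R$, and let $t,s\in\T Z$ belong to the same sets
$\lambda_Z(\vec c\,)$. By~\eqref{eq:nat}, $\T\iota(t)$ and $\T\iota(s)$ belong
to the same sets $\lambda_{Z+1}(\vec a)$. By induction, each formula has the
same truth set in $\mf M(\id,t)$ as in $\mf M(\id,s)$. So there are morphisms
$f,g$ from these two models to some $(Y,\nu,V')$ with $f(*)=g(*)$. Applying
$\nu$ gives $\T(f\iota)(t)=\T(g\iota)(s)$.

Let $v:Y\to\Sier^\Phi$ correspond to $V'$. Since $f$ and $g$ respect valuations,
$vf\iota$ and $vg\iota$ both equal the map $m:Z\to\Sier^\Phi$ given by the
family of all opens of $Z$. Thus $\T m(t)=\T m(s)$. As $Z$ is $T_0$, the map $m$
is an embedding, and so $t=s$.
\end{proof}

\begin{prop}\label{prop:nec-dm}
Suppose that $\Lambda$ is separating and that ${\simeq}\subseteq{\bis}$ for
every $\Phi$. Then $\T$ is difunctionally monotone.
\end{prop}
\begin{proof}
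Let $f,g,h,k$ be as in the definition, with $\pb(f,g)\subseteq\pb(h,k)$, and let
$\T f(t)=\T g(s)=u$. The maps $f+1$ and $g+1$ are morphisms from $\mf M(f,t)$
and $\mf M(g,s)$ to $\mf M(\id_Z,u)$. Hence some $\Lambda$-bisimulation $B$
between $\mf M(f,t)$ and $\mf M(g,s)$ contains $(*,*)$.

States related by $B$ satisfy the same letters. The letter $p_Z$ shows that $*$
is related only to $*$. Since $Z$ is $T_0$, it follows that
$B\subseteq\pb(f,g)\cup\{(*,*)\}$. Consequently $(h^{-1}c,k^{-1}c)$ is a
$B$-coherent pair of opens of $X+1$ and $Y+1$, for each $c\in\Omega Z'$. The
bisimulation condition at $(*,*)$ now says that
\[
t\in\lambda_X(h^{-1}\vec c\,)\quad\text{iff}\quad
s\in\lambda_Y(k^{-1}\vec c\,)
\]
for all $\lambda$ and $\vec c$. By~\eqref{eq:nat} and separation,
$\T h(t)=\T k(s)$.
\end{proof}

\subsection{The characterisation}

Together, the four propositions give the main result.

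\begin{thm}\label{thm:main}
Let $(\cat C,\cat R)$ be a Sierpi\'nski base, let $\T$ be an endofunctor on
$\cat C$ that preserves $\cat R$, and let $\Lambda$ be any signature for $\T$.
The following are equivalent.
\begin{enumerate}
\item $\Lambda$ is separating and $\T$ is difunctionally monotone.
\item $\T$ sends embeddings in $\cat R$ to injections, and for every $\Phi$ and
all states $x,x'$ of any two models,
\[
x\bis x'\quad\text{iff}\quad x\meq x'\quad\text{iff}\quad x\simeq x'.
\]
\end{enumerate}
In particular, \textup{(2)} holds whenever $\Lambda$ is separating and monotone
extendable.
\end{thm}
\begin{proof}
Assume (1). The claim about embeddings is Lemma~\ref{lem:emb}.
Proposition~\ref{prop:me-bis} gives ${\meq}\subseteq{\bis}$. It also shows that
$\meq$ is a $\Lambda$-bisimulation from the sum of the two models to itself. So
${\meq}\subseteq{\simeq}$ by Proposition~\ref{prop:bis-be}. The reverse
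inclusions are in Fact~\ref{fact:bgv}. Propositions~\ref{prop:nec-sep}
and~\ref{prop:nec-dm} show that (2) implies~(1). The last sentence follows from
Lemma~\ref{lem:ext}.
\end{proof}

Characteristic signatures are separating, so the last sentence contains
\cite[Theorem~8.10]{BGV}. Moreover, once $\Lambda$ is separating, agreement of
the three relations for all $\Phi$ depends on the functor alone.

\begin{rem}
The clause about embeddings cannot be deleted from~(2). Let $\T\emptyset=1+1$ and
$\T X=1$ for $X\neq\emptyset$, and take $\Lambda=\emptyset$. Each of the three
relations then says that the same letters hold, but $\Lambda$ is not separating.
\end{rem}

The next two functors are covered by Theorem~\ref{thm:main}. For neither of them
does \emph{any} choice of signature make \cite[Theorem~8.10]{BGV} applicable. We
use an observation: if $A$ is a finite subset of a $T_0$-space and $z\in A$,
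then there are opens $b\subseteq a$ with $(a\setminus b)\cap A=\{z\}$. To see
this, choose for each other point of $A$ an open set that distinguishes it from
$z$. Let $a$ be the intersection of those containing $z$, and let $b$ be the
part of $a$ covered by the others.

\begin{exa}[Markov chains]
Take the base $(\cat{Top},\cat{Top}_0)$. Let $\T X$ consist of the finitely
supported probability distributions on $X$, topologised by the sets
$\lambda^r(a)=\{\mu\mid\mu(a)>r\}$ for rational $r$. Maps act by pushforward.
The signature is monotone extendable. It is separating by the observation, which
also shows that $\T$ preserves $T_0$-spaces. So the three relations agree.

This functor does not preserve sobriety. Let $X=\omega+1$ be the sober space
whose nonempty opens are the sets ${\uparrow}k$ for $k<\omega$. The
distributions $\mu_n=2^{-n}\delta_n+\sum_{k<n}2^{-k-1}\delta_k$ form a chain in
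the specialisation order of $\T X$, so the closure of this chain is irreducible.
A generic point $\mu$ would satisfy $\mu({\uparrow}k)=2^{-k}$ for all $k$, and
so would have infinite support.
\end{exa}

\begin{exa}[No monotone signature]
Take the base $(\cat{Sob},\cat{Sob})$. Let $\T X$ be the discrete space of
finite subsets of $X$, with maps acting by direct image. The binary lifting
$\lambda(a,b)=\{A\mid A\cap(a\setminus b)\neq\emptyset\}$ is separating by the
observation. If $\pb(f,g)\subseteq\pb(h,k)$, then $f[A]=g[A']$ implies
$h[A]=k[A']$. So the three relations agree.

No monotone signature for $\T$ is separating. Give $0<1<2$ the topology of
up-sets. Let $f$ and $g$ fix $0$ and $2$, with $f(1)=0$ and $g(1)=2$. Then
$f^{-1}a\subseteq a\subseteq g^{-1}a$ for all opens $a$, and both maps send
$\{0,1,2\}$ onto $\{0,2\}$. By~\eqref{eq:nat}, no monotone lifting distinguishes
these two sets.
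\end{exa}

\begin{exa}
The functor of Example~\ref{exa:upper} is not difunctionally monotone. Let $X$
be $\{0,1\}$ with the discrete topology. Let $f:X\to\Sier$ and $h:X\to X$ be the
identity functions, and let $g:1\to\Sier$ and $k:1\to X$ select $0$. Then
$\pb(f,g)=\pb(h,k)$ and $\T f(X)=\T g(\{*\})$, but $\T h(X)\neq\T k(\{*\})$.
Hence for some $\Phi$ we have ${\bis}\subsetneq{\meq}={\simeq}$.
\end{exa}

\section{The compact Hausdorff case}\label{sec:khaus}

In this section $\T$ is an endofunctor on $\cat{KHaus}$.
Theorem~\ref{thm:char} already covers the language without letters. With
letters, an open valuation need not survive the passage to a Hausdorff quotient.
We show that this obstruction occurs for all but the following functors.

\begin{defi}
The functor $\T$ is \emph{degenerate} if $\T{!}:\T K\to\T1$ is injective for
every $K\in\cat{KHaus}$, where ${!}$ is the unique map $K\to1$.
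\end{defi}

For nonempty $K$ the map $\T{!}$ has a section. So a degenerate functor is, up
to isomorphism, constant on nonempty spaces. We write $\vec\emptyset$ for a
tuple of empty sets.

\begin{lem}\label{lem:deg}
If $\T$ is degenerate and $\Lambda$ is separating, then
${\bis}={\meq}={\simeq}$.
\end{lem}
\begin{proof}
Let $t\in\T K$, and let $\iota,\iota'$ be the injections into $K+1$. The
elements $\T\iota(t)$ and $\T\iota'(\T{!}(t))$ have the same image in $\T1$, so
they are equal. Testing them against $\lambda_{K+1}(\iota[\vec a])$ shows that
$\lambda_K(\vec a)=\lambda_K(\vec\emptyset)$ for all opens $\vec a$ of $K$. Thus
in any model
\begin{equation}\label{eq:deg}
\gamma(x)\in\lambda_X(\vec a)\quad\text{iff}\quad
x\Vdash\heartsuit^\lambda(\bot,\dots,\bot).
\end{equation}

Let $x\meq x'$. By~\eqref{eq:deg}, $\{(x,x')\}$ is a $\Lambda$-bisimulation.
Next pass to the sum $(X,\gamma,V)$ of the two models, and let $q:X\to Y$ be the
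quotient that identifies just $x$ and $x'$. The space $Y$ is compact Hausdorff.
By \eqref{eq:nat}, \eqref{eq:deg} and separation,
$\T q(\gamma x)=\T q(\gamma x')$. So $\T q\circ\gamma$ descends to $Y$, as does
the valuation. Hence $x\simeq x'$. Fact~\ref{fact:bgv} gives the reverse
inclusions.
\end{proof}

\begin{prop}\label{prop:counter}
Let $\Lambda$ be separating and suppose that $\T$ is not degenerate. Assume that
$\Phi$ is infinite, or that $\Phi\neq\emptyset$ and $\Lambda$ is monotone. Then
there are $\Lambda$-bisimilar states that are not behaviourally equivalent.
\end{prop}
\begin{proof}
\emph{Choice of a modality.} There are distinct $t,s\in\T K$ with the same image
in $\T1$. Some set $\lambda_K(a_1,\dots,a_n)$ contains exactly one of them. The
set $\lambda_K(\vec\emptyset)=(\T{!})^{-1}\lambda_1(\vec\emptyset)$ contains
both or neither. Exchanging $t$ and $s$ if necessary, we get that
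\begin{equation}\label{eq:witness}
t\text{ belongs to exactly one of }\lambda_K(\vec a)\text{ and }
\lambda_K(\vec\emptyset).
\end{equation}
In particular $K\neq\emptyset$. Put $a_0=K$. If $\Phi$ is infinite, choose
distinct letters $p_0,\dots,p_n$. Otherwise $\Lambda$ is monotone, so
\eqref{eq:witness} remains true when every $a_i$ is replaced by $K$. In that
case make this replacement, and let $p_0,\dots,p_n$ all be the same letter.

\smallskip\noindent
\emph{The models.} Let $\beta\omega$ be the Stone--\v Cech compactification of
the discrete space $\omega$. Put $X=\beta\omega\times K$, and for $m\in\omega$
define $j_m:K\to X$ by $j_m(k)=(m,k)$. Since $\T X$ is compact Hausdorff, the
function $m\mapsto\T j_{m+1}(t)$ extends to a map $\sigma:\beta\omega\to\T X$.
Define $\mf X=(X,\gamma,V)$ and $\mf X'=(K,\gamma',V')$ by
\[
\gamma(w,k)=\sigma(w),\qquad V(p_i)=\omega\times a_i,\qquad
\gamma'(k)=t,\qquad V'(p_i)=a_i.
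\]
All other letters are false everywhere. The sets $V(p_i)$ are open because
$\omega$ is open in $\beta\omega$.

\smallskip\noindent
\emph{A bisimulation.} Let $B=\{((m,k),k)\mid m\in\omega,\ k\in K\}$. Related
states satisfy the same letters. A pair $(b,b')$ is $B$-coherent exactly when
$j_m^{-1}b=b'$ for all $m$. So for $\mu\in\Lambda$ and tuples of coherent pairs,
\[
\gamma(m,k)\in\mu_X(\vec b\,)\quad\text{iff}\quad
t\in\mu_K(j_{m+1}^{-1}\vec b\,)\quad\text{iff}\quad
\gamma'(k)\in\mu_K(\vec b\,').
\]
Fixing $k_0\in K$, we obtain $(0,k_0)\bis k_0$.

\smallskip\noindent
\emph{Failure of behavioural equivalence.} Suppose that $f$ and $g$ are
morphisms from $\mf X$ and $\mf X'$ to $(Y,\nu,V_Y)$ with $f(0,k_0)=g(k_0)$. We
claim that $fj_m[K]$ meets $g[K]$ for every $m$. This holds for $m=0$. If
$f(m,k)=g(k')$, then applying $\nu$ gives
\[
\T(fj_{m+1})(t)=\T g(t)=:u.
\]
Suppose that $fj_{m+1}[K]$ is disjoint from $g[K]$. Being compact, it is closed
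in $Y$, so the sets $c_i=V_Y(p_i)\setminus fj_{m+1}[K]$, for $1\le i\le n$, are
open. They satisfy $g^{-1}c_i=a_i$ and $(fj_{m+1})^{-1}c_i=\emptyset$. Hence
\[
t\in\lambda_K(\vec a)\quad\text{iff}\quad u\in\lambda_Y(\vec c\,)
\quad\text{iff}\quad t\in\lambda_K(\vec\emptyset),
\]
contrary to~\eqref{eq:witness}. The claim follows by induction.

The set $A=f^{-1}(g[K])$ is closed in $X$, hence compact. Since
$g[K]\subseteq V_Y(p_0)$, we have $A\subseteq V(p_0)=\omega\times K$. So $A$ is
covered by the pairwise disjoint open sets $\{m\}\times K$. By the claim it
meets all of them, which contradicts compactness.
\end{proof}

We can now answer the first question of \cite[Section~9]{BGV}.

\begin{thm}\label{thm:khaus}
Let $\T$ be an endofunctor on $\cat{KHaus}$, let $\Lambda$ be a monotone
characteristic signature, and let $\Phi$ be a set of letters. The following are
equivalent.
\begin{enumerate}
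\item ${\meq}={\simeq}$.
\item ${\bis}={\simeq}$.
\item ${\bis}={\meq}={\simeq}$.
\item $\Phi=\emptyset$ or $\T$ is degenerate.
\end{enumerate}
If $\Lambda$ is only characteristic, then \textup{(4)} still implies
\textup{(1)}, and for infinite $\Phi$ all four conditions remain equivalent.
\end{thm}
\begin{proof}
If $\Phi=\emptyset$, then (1) holds by Theorem~\ref{thm:char}. For monotone
$\Lambda$, Fact~\ref{fact:bgv} gives ${\simeq}\subseteq{\bis}\subseteq{\meq}$,
and so (3) holds too. If $\T$ is degenerate, (3) is Lemma~\ref{lem:deg}. Clearly
(3) implies (1) and~(2). If (4) fails, Proposition~\ref{prop:counter} provides
states that are $\Lambda$-bisimilar, hence modally equivalent, but not
behaviourally equivalent. Then (1) and (2) both fail.
\end{proof}

Letters can be admitted if they describe a compact Hausdorff space of
observations.

\begin{cor}
Let $\Lambda$ be monotone and characteristic, and let $(d_p)_{p\in\Phi}$ be a
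subbase of a compact Hausdorff space $D$. The three relations agree between any
two models whose valuations have the form $V(p)=o^{-1}d_p$ for maps $o$ from
their state spaces to $D$.
\end{cor}
\begin{proof}
Such a model gives a coalgebra $\langle o,\gamma\rangle$ for $D\times\T(-)$. The
liftings $D\times\lambda(-)$ and the nullary liftings $d_p\times\T(-)$ form a
monotone characteristic signature. Without letters, this signature induces the
original notions of modal equivalence and bisimilarity. Every
$(D\times\T)$-coalgebra determines a $\T$-model, and coalgebra morphisms become
model morphisms. Now apply Theorem~\ref{thm:khaus} to $D\times\T$ with no
letters, together with Fact~\ref{fact:bgv}(1).
\end{proof}

\begin{exa}[Vietoris and monotone neighbourhood functors]
These functors \cite[Example~3.10 and Section~4]{BGV} are not degenerate, and
their signatures $\{\Box,\Diamond\}$ are monotone and characteristic. So for
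both of them the three relations agree exactly when $\Phi=\emptyset$.

For the Vietoris functor and two letters, both inclusions in
${\simeq}\subseteq{\bis}\subseteq{\meq}$ are strict. For the first this is
Proposition~\ref{prop:counter}. For the second, take a discrete model with
states $u_0,u_1,u_2,x,x'$ and
\[
\gamma(u_i)=\emptyset,\quad\gamma(x)=\{u_0,u_1,u_2\},\quad
\gamma(x')=\{u_0,u_2\},\quad V(p)=\{u_1,u_2\},\quad V(q)=\{u_2\}.
\]
Every formula true at $u_i$ is true at $u_j$ for $j\geq i$. Thus at both $x$ and
$x'$, the truth of $\Box\phi$ is decided by $u_0$ and that of $\Diamond\phi$ by
$u_2$. Hence $x\meq x'$. But $u_1$ is the only state satisfying $p$ and not $q$,
so $(\{u_1\},\{u_1\})$ is coherent for every $\Lambda$-bisimulation. As
$\gamma(x)$ meets $\{u_1\}$ and $\gamma(x')$ does not, $x$ and $x'$ are not
$\Lambda$-bisimilar.
\end{exa}

\section{Final models}\label{sec:final}

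We return to an arbitrary base. Let $\kappa$ be an infinite regular cardinal. A
family of sets is \emph{$\kappa$-directed} if each subfamily of size less than
$\kappa$ has an upper bound in the family. Call $\Lambda$
\emph{$\kappa$-continuous} if its members preserve $\kappa$-directed unions in
each argument. Scott-continuity is the case $\kappa=\omega$.

A $\kappa$-continuous lifting is monotone, since $\{a,a\cup b\}$ is
$\kappa$-directed. It therefore preserves unions of increasing
$\kappa$-sequences in all arguments simultaneously.

The next proof follows Worrell's analysis of the terminal sequence of a set
functor~\cite{Wor}. Fact~\ref{fact:base}(4) keeps the sequence inside $\cat R$,
and the signature supplies the injectivity that the argument needs.

\begin{thm}\label{thm:final}
Suppose that the base is Sierpi\'nski or that $\Phi=\emptyset$. Let $\Lambda$ be
$\kappa$-continuous, and assume one of the following:
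\begin{enumerate}
\item[(a)] $\Lambda$ is characteristic;
\item[(b)] $\Lambda$ is separating and $\T$ preserves injective maps in
$\cat R$.
\end{enumerate}
Then $\cat{Mod}(\T)$ has a final object, whose state space lies in $\cat R$.
\end{thm}
\begin{proof}
The category $\cat{Mod}(\T)$ is the category of coalgebras for
$\F=\Sier^\Phi\times\T(-)$, an endofunctor on $\cat C$ that preserves $\cat R$.
Form its terminal sequence
\[
Z_0=1,\qquad Z_{\alpha+1}=\F Z_\alpha,\qquad
Z_\beta=\lim_{\alpha<\beta}Z_\alpha\quad(\beta\text{ a limit ordinal}).
\]
Its connecting maps $z^\beta_\alpha:Z_\beta\to Z_\alpha$ satisfy
$z^{\beta+1}_{\alpha+1}=\F z^\beta_\alpha$. By Fact~\ref{fact:base}(4) the
limits can be computed in $\cat{Top}$, and every $Z_\alpha$ lies in $\cat R$. If
some $z^{\alpha+1}_\alpha$ is invertible, then its inverse is a final coalgebra,
by the dual of Ad\'amek's theorem~\cite{Ada}. We show that this happens.

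Call a map in $\cat R$ \emph{good} if it is an embedding in case~(a), and if it
is injective in case~(b). Good maps compose. They are preserved by $\F$, by
Lemma~\ref{lem:emb} or by hypothesis.

\smallskip\noindent
\emph{The map $z=z^{\kappa+1}_\kappa$ is good.} For $\alpha<\kappa$ we have
$z^\kappa_{\alpha+1}\circ z=\F z^\kappa_\alpha$. Taking $\alpha=0$ shows that
$d\times\T Z_\kappa$ is the $z$-preimage of an open set, for every open $d$ of
$\Sier^\Phi$.

For $a\in\Omega Z_\kappa$, let $a^\alpha$ be the largest open of $Z_\alpha$
whose preimage under $z^\kappa_\alpha$ lies in $a$. These preimages increase
with $\alpha$, and by the definition of the limit topology their union is $a$.
By $\kappa$-continuity and~\eqref{eq:nat},
\[
\Sier^\Phi\times\lambda_{Z_\kappa}(\vec a)
=\bigcup_{\alpha<\kappa}(\F z^\kappa_\alpha)^{-1}
 \big(\Sier^\Phi\times\lambda_{Z_\alpha}(\vec a^{\,\alpha})\big)
=z^{-1}\Big(\bigcup_{\alpha<\kappa}(z^\kappa_{\alpha+1})^{-1}
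 \big(\Sier^\Phi\times\lambda_{Z_\alpha}(\vec a^{\,\alpha})\big)\Big).
\]
So these sets are also $z$-preimages of opens. The two kinds of sets together
distinguish the points of $\F Z_\kappa$, and in case~(a) they form a subbase.
Hence $z$ is good.

\smallskip\noindent
\emph{Every $z^\beta_\kappa$ with $\beta\geq\kappa$ is good.} We use induction
on $\beta$. For successors, $z^{\beta+1}_\kappa=z\circ\F z^\beta_\kappa$. At a
limit $\beta>\kappa$, identify the spaces $Z_\alpha$, for
$\kappa\leq\alpha<\beta$, with a decreasing chain of subsets of $Z_\kappa$, each
carrying its own topology. Then $Z_\beta$ is their intersection, with the join
of the restricted topologies. So $z^\beta_\kappa$ is injective. In case~(a) all
these topologies are subspace topologies, so it is an embedding.

\smallskip\noindent
\emph{Convergence.} The topologised subsets of $Z_\kappa$ form a set. Hence two
stages $\kappa\leq\alpha<\beta$ determine the same one, and $z^\beta_\alpha$ is
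a homeomorphism. Since
$z^\beta_\alpha=z^{\alpha+1}_\alpha\circ z^\beta_{\alpha+1}$, the injective map
$z^{\alpha+1}_\alpha$ has a continuous right inverse. It is therefore
invertible.
\end{proof}

This lets us answer the question in \cite[Remark~7.16]{BGV}.

\begin{cor}\label{cor:final}
Let $\Lambda$ be $\kappa$-continuous for some $\kappa$, for example
Scott-continuous.
\begin{enumerate}
\item Over $\cat{KSob}$, if $\Lambda$ is characteristic, then a final model
exists for every $\Phi$.
\item Over $\cat{KHaus}$, if $\Lambda$ is separating, then a final model exists
if and only if $\Phi=\emptyset$ or $\T1=\emptyset$.
\end{enumerate}
\end{cor}
\begin{proof}
Item (1) is case (a) of Theorem~\ref{thm:final}. Injective maps in $\cat{KHaus}$
are embeddings, so by Lemma~\ref{lem:emb} case~(b) applies there when
$\Phi=\emptyset$. If $\T1=\emptyset$, every $\T X$ is empty. Then the empty
model is the only model, and it is final.

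Now let $p\in\Phi$ and $t\in\T1$. Let $X=\omega\cup\{\infty\}$ be the one-point
compactification of $\omega$, and let $j:1\to X$ select $\infty$. Give $X$ the
constant structure map with value $\T j(t)$. Put $V(p)=\omega$ and make all
other letters false. Each transposition of $\omega$ is an automorphism of this
model. By uniqueness, a morphism $f$ into a final model is invariant under these
automorphisms, so it is constant on $\omega$. Its codomain is Hausdorff, so it
is constant on $X$. But then $V(p)$ is not a preimage under $f$, a
contradiction.
\end{proof}

Example~\ref{exa:upper} shows that Theorem~\ref{thm:final} needs some bound on
size. When $\cat R$ is reflective in $\cat{Top}$ we can state the exact bound.
It is the analogue of Goldblatt's criterion for set functors~\cite{Gol}.

\begin{thm}\label{thm:gold}
Let $\cat R\neq\cat{KSob}$, and suppose that the base is Sierpi\'nski or that
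$\Phi=\emptyset$. If $\Lambda$ is characteristic, then a final model exists if
and only if the states of all models have a set of representatives up to $\meq$.
\end{thm}
\begin{proof}
Necessity follows from Fact~\ref{fact:bgv}(1). Conversely, let $W$ be a set
containing one representative of each class. Give it the topology consisting of
the sets $\widehat\phi=\{w\in W\mid w\Vdash\phi\}$. For a model $\mf X$, let
$\thy_{\mf X}:X\to W$ send a state to its representative. These maps are
continuous and jointly surjective. Put $e_{\mf X}=\eta\circ\thy_{\mf X}$, with
$\eta:W\to rW$ as in Fact~\ref{fact:base}(2).

If $\vec c$ are opens of $rW$ and $\eta^{-1}c_i=\widehat{\phi_i}$, then
\[
\T e_{\mf X}(\gamma x)\in\lambda_{rW}(\vec c\,)\quad\text{iff}\quad
x\Vdash\heartsuit^\lambda(\vec\phi).
\]
As $\Lambda$ is characteristic, the assignment
$\thy_{\mf X}(x)\mapsto\T e_{\mf X}(\gamma x)$ is a well-defined continuous map
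$W\to\T rW$. Write it as $\nu\eta$, and choose opens $V'(p)$ with
$\eta^{-1}V'(p)=\widehat p$. Every $e_{\mf X}$ is then a morphism into
$\mf Z=(rW,\nu,V')$.

Morphisms preserve theories, so $\thy_{\mf Z}\circ\eta=\id_W$. Hence
$e_{\mf Z}\circ\eta=\eta$, and uniqueness of factorisations through $\eta$ gives
$e_{\mf Z}=\id$. Any morphism $f:\mf X\to\mf Z$ therefore satisfies
$f=\eta\circ\thy_{\mf Z}\circ f=\eta\circ\thy_{\mf X}=e_{\mf X}$.
\end{proof}

\section{Conclusion}

Over topological, sober and compact sober spaces, agreement of the three
equivalences comes down to separation and one property of the functor. Over
compact Hausdorff spaces, for monotone characteristic signatures and
non-degenerate functors, it is decided by whether proposition letters are
present. Three problems are not settled here.

\begin{description}
\item[A fixed set of letters] The necessity half of Theorem~\ref{thm:main} uses
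one letter for each open set of a test space. What is the exact condition when
$\Phi$ is countably infinite?
\item[Bisimilarity on $\cat{KHaus}$] For $\Phi\neq\emptyset$,
Theorem~\ref{thm:khaus} decides the two equalities that involve $\simeq$. For
which non-degenerate functors does ${\bis}={\meq}$ hold?
\item[Final models on $\cat{KSob}$] The proof of Theorem~\ref{thm:gold} reflects
a space that is not known to be compact. Does the criterion also hold for
$\cat{KSob}$?
\end{description}

\begin{thebibliography}{99}

\bibitem{Ada} J.~Ad\'amek. Free algebras and automata realizations in the
language of categories. \emph{Comment. Math. Univ. Carolin.} 15:589--602, 1974.

\bibitem{AMM} J.~Ad\'amek, S.~Milius and L.~S.~Moss. Terminal coalgebras in
countably many steps. arXiv:2303.11071.

\bibitem{BH} Z.~Bakhtiari and H.~H.~Hansen. Bisimulation for weakly expressive
coalgebraic modal logics. In \emph{Proc. CALCO}, 2017.

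\bibitem{BGV} N.~Bezhanishvili, J.~de Groot and Y.~Venema. Coalgebraic geometric
logic: basic theory. \emph{Log. Methods Comput. Sci.} 18(4):10, 2022.
arXiv:1903.08837.

\bibitem{FK} K.~Fujiwara and F.~Kato. \emph{Foundations of Rigid Geometry I}.
European Mathematical Society, 2018.

\bibitem{Gol} R.~Goldblatt. Final coalgebras and the Hennessy--Milner property.
\emph{Ann. Pure Appl. Logic} 138:77--93, 2006.

\bibitem{GHNSWa} S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild.
Identity-preserving lax extensions and where to find them. In \emph{Proc.
STACS}, 2025. arXiv:2410.14440.

\bibitem{GHNSWb} S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild.
Relators and notions of simulation revisited. arXiv:2502.01790, 2025.

\bibitem{GS} D.~Gor\'in and L.~Schr\"oder. Simulations and bisimulations for
coalgebraic modal logics. In \emph{Proc. CALCO}, 2013. arXiv:1303.2467.

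\bibitem{Gou} J.~Goubault-Larrecq. A few projective classes of (non-Hausdorff)
topological spaces. arXiv:2404.18614, 2024.

\bibitem{GHK} J.~de Groot, H.~H.~Hansen and A.~Kurz. Logic-induced
bisimulations. In \emph{Advances in Modal Logic} 13, 2020. arXiv:2008.09238.

\bibitem{HKP} H.~H.~Hansen, C.~Kupke and E.~Pacuit. Neighbourhood structures:
bisimilarity and basic model theory. \emph{Log. Methods Comput. Sci.} 5(2),
2009.

\bibitem{HNN} D.~Hofmann, R.~Neves and P.~Nora. Limits in categories of Vietoris
coalgebras. \emph{Math. Structures Comput. Sci.} 29(4):552--587, 2019.

\bibitem{JS} B.~Jacobs and A.~Sokolova. Exemplaric expressivity of modal logics.
\emph{J. Logic Comput.} 20(5):1041--1068, 2010.

\bibitem{Kli} B.~Klin. Coalgebraic modal logic beyond sets. \emph{Electron.
Notes Theor. Comput. Sci.} 173:177--201, 2007.

\bibitem{Pat} D.~Pattinson. Expressive logics for coalgebras via terminal
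sequence induction. \emph{Notre Dame J. Formal Logic} 45(1):19--33, 2004.

\bibitem{Sch} L.~Schr\"oder. Expressivity of coalgebraic modal logic: the limits
and beyond. \emph{Theoret. Comput. Sci.} 390:230--247, 2008.

\bibitem{Wor} J.~Worrell. On the final sequence of a finitary set functor.
\emph{Theoret. Comput. Sci.} 338:184--199, 2005.

\end{thebibliography}
\end{document}
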